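\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\myend}{\mbox{}\hfill{\scriptsize$\blacksquare$}}
\newenvironment{definition}{\begin{Definition}\upshape}{\myend\end{Definition}}
\newenvironment{example}{\begin{Example}\upshape}{\myend\end{Example}}
\newenvironment{remark}{\begin{Remark}\upshape}{\myend\end{Remark}}
\newenvironment{proof}{\par\smallskip\noindent{\em Proof.} }{\myend\par\smallskip}

\newcommand{\mI}{\mathcal{I}}
\newcommand{\mIp}{{\mathcal{I}'}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\LP}{\mathcal{L}_\Phi}
\newcommand{\LZ}{\mathcal{L}^0_\Phi}
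\newcommand{\ineg}{\dot{\neg}}
\newcommand{\LN}{\mathcal{L}_{(\Phi,\ineg)}}
\newcommand{\LD}{\mathcal{L}^0_{(\Phi,\triangle)}}
\newcommand{\Self}{\mathtt{Self}}
\newcommand{\fto}{\Rightarrow}
\newcommand{\fequiv}{\Leftrightarrow}
\newcommand{\tuple}[1]{\langle#1\rangle}
\newcommand{\atleast}{{\geq}\,n\,}
\newcommand{\fewer}{{<}\,n\,}

\begin{document}
\sloppy

\title{A Short Proof of the Hennessy-Milner Property\\
for Fuzzy Description Logics under the G\"odel Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a fuzzy description logic (DL), two objects can be compared by evaluating concepts on them or by matching their successors. Nguyen, Ha, Nguyen, Nguyen and Tran proved that, under the G\"odel semantics, the two comparisons agree: between witnessed and modally saturated interpretations, the degree of logical indiscernibility is the greatest fuzzy bisimulation. Their theorem allows inverse roles, nominals, the universal role, local reflexivity and number restrictions with any set of bounds. We give a short, self-contained proof of the whole theorem. It consists of a truncation argument, one separating concept and one application of saturation. It needs neither the calculus of residuation inequalities nor the definability of disjunction used in the original proof. As a result, implications with a constant on one side suffice even for qualified number restrictions, and concepts are invariant even between interpretations that are not witnessed. The Hennessy-Milner property of crisp bisimulations follows from the same lemmas.
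\end{abstract}

\section{Introduction}

Description logics (DLs) describe an object through its attributes and its links to other objects. When attributes and links hold only to a degree, a concept takes values in $[0,1]$, and the indiscernibility of two objects is also a degree. This degree is defined by quantifying over all concepts. A Hennessy-Milner theorem characterizes it by local conditions on attributes and links, namely those of a bisimulation.

Nguyen et al.~\cite{Source} established such a theorem for the fuzzy DLs $\LP$ under the G\"odel semantics. These logics add truth constants to $\mathcal{ALC}_{reg}$, together with a set $\Phi$ of optional features: inverse roles ($I$), nominals ($O$), the universal role ($U$), local reflexivity ($\Self$), and qualified or unqualified number restrictions with bound $n$ ($Q_n$, $N_n$). Our objective is to simplify the proof of their theorem.\footnote{Definitions and statement numbers of~\cite{Source} refer to the arXiv version, which corrects the conditions for number restrictions given in the journal version.}

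\subsection{The Research Problem and Our Results}

Let $\LZ$ be the sublanguage of $\LP$ recalled in Section~\ref{sec:prel}. The main theorem of~\cite{Source}, its Theorem~3.15, reads as follows.
\begin{itemize}
\item {\em The Hennessy-Milner property:} If fuzzy interpretations $\mI$ and $\mIp$ are witnessed and modally saturated w.r.t.\ $\LZ$, then
\[ Z(x,x') = \inf\{C^\mI(x) \fequiv C^\mIp(x') \mid C \in \LZ\} \]
defines the greatest fuzzy $\Phi$-bisimulation between them.
\end{itemize}
We prove this for every $\Phi$ as Theorem~\ref{thm:HM}. The complete argument is contained in Lemmas~\ref{lem:trunc}, \ref{lem:inv}, \ref{lem:sep} and~\ref{lem:bis}, each proved in one or two paragraphs, and it relies on no external result. It also gives the following.
\begin{itemize}
\item {\em A smaller language suffices.} When $\Phi$ contains some $Q_n$, the language $\LZ$ allows arbitrary implications. We need only $C \to p$ and $p \to C$ with a constant $p$, both in the hypotheses and in the definition of~$Z$.
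\item {\em Invariance needs no witnesses.} Concepts of $\LP$ are invariant under fuzzy $\Phi$-bisimulations between arbitrary interpretations (Theorem~\ref{thm:inv}).
\item {\em The crisp theorem needs no second back-and-forth argument.} We obtain \cite[Theorem~4.11]{Source} by applying the same lemmas to another language (Theorem~\ref{thm:crisp}).
\end{itemize}

\subsection{Related Work}

The two-valued theorem is due to Hennessy and Milner~\cite{HM}. Its version for saturated models is proved by realizing the theory of a successor in the other model~\cite[Section~2.5]{BRV}, and we keep this classical plan. Stating the back-and-forth condition for sets of successors, so that one clause covers ordinary and counting modalities, is familiar from coalgebraic modal logic; see Gor\'in and Schr\"oder~\cite{GS}.

In~\cite{EKN} Eleftheriou et al.\ studied bisimulations for Heyting-valued modal logics that are indexed by a truth value. Our use of thresholds and of truncated truth values follows their idea. In~\cite{Fan} Fan proved the Hennessy-Milner property for image-finite models of G\"odel modal logics and related fuzzy bisimulations to those of~\cite{EKN}. The functions that we call invariant are a variant of extensional fuzzy sets, whose closure under pointwise operations is well known (cf.\ Klawonn and Castro~\cite{KC}).

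The closest earlier proof is that of~\cite{Source}, from which we take the test $(C \to c) \sqcap (c \to C)$ for the value of a concept. In~\cite{N22} Nguyen extended that approach to fuzzy modal logics over residuated lattices, again for witnessed and modally saturated models. In~\cite{N26} he shortened the definition of bisimulation by treating nominals as basic formulas and the universal program as a basic program, as we also do. Stankovi\'c et al.~\cite{SCI} proved Hennessy-Milner theorems over linear Heyting algebras under finite branching assumptions. These three works do not cover number restrictions. Nguyen and Nguyen~\cite{NN23} do cover them, but for crisp bisimulations and logics with the Baaz projection operator. We know of no proof of the full theorem other than the one in~\cite{Source}.

\subsection{Motivations}

The proof in~\cite{Source} has three costly parts, and each can be avoided.

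First, to show that $Z$ bounds every bisimulation, it chooses witnesses and works through case distinctions and chains of inequalities about the G\"odel residuum (Lemmas~2.1, 3.7 and~3.8 there). However, $z \leq (a \fequiv b)$ says only that $a$ and $b$ agree after truncation at $z$. This relation is a congruence, which settles all the connectives at once. For a modality, it remains to carry one threshold from a set of successors to its match.

Second, for qualified number restrictions it describes each of $n$ successors by a concept and takes the disjunction of the descriptions. As $\LZ$ has no disjunction, this has to be encoded by nested implications. We reverse the construction: we describe the {\em one} element that is to be excluded by a conjunction $E$, and then pass to $E \to q$ for a suitable constant $q$. This is a form of De Morgan's law in which the negation is chosen to fit the finitely many values at hand (Lemma~\ref{lem:sep}).

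Third, it has separate saturation arguments for basic roles, the universal role and qualified number restrictions, and three more for the crisp theorem. Each builds its own family of concepts indexed by elements of the other interpretation. We replace all six with one direct argument about the set of all concepts that equal~1 on the given successors (Lemma~\ref{lem:bis}).

\subsection{The Structure of the Paper}

Section~\ref{sec:prel} fixes the logics and the notation. Section~\ref{sec:fuzzy} proves the main theorem, Section~\ref{sec:crisp} derives its crisp counterpart, and Section~\ref{sec:conc} concludes. The Appendix extends invariance to the constructors outside $\LZ$. Neither Hennessy-Milner theorem depends on it.

\section{Preliminaries}
\label{sec:prel}

This section records the one algebraic fact behind the main proof and recalls the logics of~\cite{Source}.

\subsection{The G\"odel Fuzzy Operators}

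For $a,b \in [0,1]$, let $a \land b = \min\{a,b\}$, $a \lor b = \max\{a,b\}$ and
\[
(a \fto b) = \begin{cases} 1 & \text{if } a \leq b,\\ b & \text{otherwise,}\end{cases}
\qquad
(a \fequiv b) = (a \fto b) \land (b \fto a) =
\begin{cases} 1 & \text{if } a = b,\\ a \land b & \text{otherwise.}\end{cases}
\]
Suprema and infima are taken in $[0,1]$, so $\sup\emptyset = 0$. For $z \in [0,1]$, we write $a =_z b$ if $z \land a = z \land b$.

\begin{lemma}\label{lem:trunc}
We have $z \leq (a \fequiv b)$ iff $a =_z b$. The relation $=_z$ is a congruence for $\fto$ and for arbitrary infima and suprema.
\end{lemma}

\begin{proof}
Both sides of the equivalence say that $a = b$ or $a,b \geq z$. The map $a \mapsto z \land a$ commutes with infima and suprema of non-empty families. Finally, $z \land (a \fto b) = z \land ((z \land a) \fto (z \land b))$, as both sides equal $b$ if $b < z \land a$, and equal $z$ otherwise.
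\end{proof}

\subsection{Fuzzy Description Logics under the G\"odel Semantics}

Fix $\Phi \subseteq \{I,O,U,\Self,Q_n,N_n \mid n \geq 1\}$ and sets of concept names $A$, role names $r$ and individual names $a$. The {\em basic roles} are the role names and, if $I \in \Phi$, their inverses $r^-$. The {\em elementary concepts} are the concept names, the concepts $\{a\}$ if $O \in \Phi$, and the concepts $\exists r.\Self$ if $\Self \in \Phi$. The language $\LP$ is generated as follows.
\begin{itemize}
\item Its {\em roles} are the basic roles, $U$ if $U \in \Phi$, and $R \circ S$, $R \sqcup S$, $R^*$, $C?$. As in~\cite{Source}, inverses are assumed to have been pushed down to role names.
\item Its {\em concepts} are the constants $p \in [0,1]$, the elementary concepts, $C \sqcap D$, $C \sqcup D$, $C \to D$, $\lnot C$, $\exists R.C$, $\forall R.C$ and, for a basic role $R$, the concepts $\atleast R.C$ and $\fewer R.C$ if $Q_n \in \Phi$, and $\atleast R$ and $\fewer R$ if $N_n \in \Phi$.
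\end{itemize}

\begin{definition}
A {\em fuzzy interpretation} $\mI$ consists of a non-empty domain $\Delta^\mI$, elements $a^\mI \in \Delta^\mI$, and functions $A^\mI : \Delta^\mI \to [0,1]$ and $r^\mI : \Delta^\mI \times \Delta^\mI \to [0,1]$. A constant denotes itself, $\{a\}$ denotes the characteristic function of $\{a^\mI\}$, and $\sqcap$, $\sqcup$, $\to$ are evaluated pointwise by $\land$, $\lor$, $\fto$. Omitting the superscript $\mI$, we further set
\begin{align*}
U(x,y) &= 1, & (\exists r.\Self)(x) &= r(x,x),\\
r^-(x,y) &= r(y,x), & (\exists R.C)(x) &= \textstyle\sup_y\, (R(x,y) \land C(y)),\\
(R \sqcup S)(x,y) &= R(x,y) \lor S(x,y), & (\forall R.C)(x) &= \textstyle\inf_y\, (R(x,y) \fto C(y)),\\
(R \circ S)(x,y) &= \textstyle\sup_u\, (R(x,u) \land S(u,y)), &
(\atleast R.C)(x) &= \textstyle\sup_{|Y| = n} \min_{y \in Y} (R(x,y) \land C(y)).
\end{align*}
The value $(C?)(x,y)$ is $C(x)$ if $x = y$, and 0 otherwise. The role $R^*$ is the supremum of $1?$, $R$, $R \circ R$, and so on. The concept $\atleast R$ is evaluated as $\atleast R.1$. The concepts $\lnot C$, $\fewer R.C$ and $\fewer R$ are evaluated as $C \to 0$, $(\atleast R.C) \to 0$ and $(\atleast R) \to 0$, respectively.
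\end{definition}

A {\em modality} is a prefix $\exists R$, where $R$ is basic or $R = U \in \Phi$, or a prefix $\atleast R$, where $R$ is basic and $Q_n \in \Phi$. We identify it with the pair $\tuple{R,n}$, taking $n = 1$ for $\exists R$, and write $\Diamond_{R,n}C$ for its application to $C$.

We call a set $\mK$ of concepts (of $\LP$, or of its extension in Section~\ref{sec:crisp}) {\em admissible} if it contains the constants, the elementary concepts and the concepts $\atleast R$ allowed by $\Phi$, and is closed under $\sqcap$, the modalities and the formation of $C \to p$ and $p \to C$ for $p \in [0,1]$. If $\Phi$ contains no $Q_n$, then $\LZ$ is the smallest admissible set. Otherwise, it is the smallest admissible set closed under~$\to$.

For $p \in (0,1]$ and an element $x$ of a fuzzy interpretation, let
\[ S^{R,n}_p(x) = \{Y \mid\ |Y| = n \text{ and } R(x,y) \geq p \text{ for all } y \in Y\}. \]
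For a function $f$ from the domain to $[0,1]$, let
\begin{equation}\label{eq:dia}
(\Diamond_{R,n}f)(x) = \sup\{p \in (0,1] \mid f \geq p \text{ on some } Y \in S^{R,n}_p(x)\}.
\end{equation}
A given $n$-element set $Y$ contributes exactly the positive $p \leq \min_{y \in Y}(R(x,y) \land f(y))$. Hence \eqref{eq:dia} gives the value of $\Diamond_{R,n}C$ for $f = C$, and that of $\atleast R$ for $f = 1$. We drop the indices $R,n$ when they are clear.

An interpretation is {\em witnessed} w.r.t.\ $\mK$ if, for all concepts of $\mK$ of the form $\Diamond_{R,n}C$ or $\atleast R$, the supremum in~\eqref{eq:dia} is attained whenever it is positive. For $\LZ$, and for the language $\LD$ of Section~\ref{sec:crisp}, this is the notion used in~\cite{Source}.

\section{Fuzzy Bisimulations}
\label{sec:fuzzy}

In this section, we recall fuzzy bisimulations and prove their two fundamental properties.

Fix fuzzy interpretations $\mI$ and $\mIp$. After renaming, their domains are disjoint. Let $\Delta = \Delta^\mI \cup \Delta^\mIp$. For $x \in \Delta$, we compute $C(x)$ and $S^{R,n}_p(x)$ within the interpretation that contains $x$. Thus, concepts denote functions on $\Delta$. Two elements are {\em opposite} if they lie in different domains. Below, $\tuple{x,x'}$ and $\tuple{y,y'}$ range over opposite pairs {\em in either order}, and a function $Z : \Delta^\mI \times \Delta^\mIp \to [0,1]$ is extended by $Z(x',x) = Z(x,x')$. One condition then expresses both ``forth'' and ``back''. For a subset $Y$ of one domain, let
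\[ Z_p(Y) = \{y' \mid Z(y,y') \geq p \text{ for some } y \in Y\}. \]

\begin{definition}\label{def:bis}
A function $Z : \Delta^\mI \times \Delta^\mIp \to [0,1]$ is a {\em fuzzy $\Phi$-bisimulation} if the following hold for all opposite $x,x'$ and all $p$ with $0 < p \leq Z(x,x')$:
\begin{itemize}
\item[(B1)] $p \leq (C(x) \fequiv C(x'))$ for every elementary concept $C$;
\item[(B2)] for every modality $\tuple{R,n}$ and every $Y \in S^{R,n}_p(x)$, there is $Y' \in S^{R,n}_p(x')$ with $Y' \subseteq Z_p(Y)$;
\item[(B3)] if $N_n \in \Phi$, $R$ is basic and $S^{R,n}_p(x) \neq \emptyset$, then $S^{R,n}_p(x') \neq \emptyset$.
\end{itemize}
Fuzzy $\Phi$-bisimulations are ordered pointwise.
\end{definition}

\begin{remark}
This is \cite[Definition~3.1]{Source} in a different notation. Condition (B1) collects Conditions (15), (18) and (21) given there. For an $n$-element set $Y$, the thresholds to which (B2) applies are the positive $p \leq p_0$, where
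\[ p_0 = Z(x,x') \land \min_{y \in Y} R(x,y). \]
If $p_0 = 0$, neither definition requires anything. Otherwise, the conclusion for $p_0$ implies it for all smaller $p$. That conclusion asks for $n$ distinct elements $y'$, each satisfying $p_0 \leq Z(y,y') \land R(x',y')$ for some $y \in Y$. For the two orders of $\tuple{x,x'}$, this is precisely (16)--(17) for $\exists R$ with $R$ basic, (19)--(20) for $\exists U$, and (22)--(23) for $Q_n$. In the same way, (B3) is (24)--(25), which omit the term $Z(y,y')$.
\end{remark}

\subsection{Invariance Results}

Given $Z : \Delta^\mI \times \Delta^\mIp \to [0,1]$, we call $f : \Delta \to [0,1]$ {\em $Z$-invariant} if $Z(x,x') \leq (f(x) \fequiv f(x'))$ for all opposite $x,x'$. By Lemma~\ref{lem:trunc}, this means that $f(x) =_{Z(x,x')} f(x')$. In particular, for such an $f$,
\begin{equation}\label{eq:transfer}
Z(x,x') \geq p \ \text{ and }\ f(x) \geq p \quad\text{imply}\quad f(x') \geq p.
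\end{equation}
In this subsection, nothing is assumed about $\mI$ and $\mIp$.

\begin{lemma}\label{lem:inv}
Let $Z$ be a fuzzy $\Phi$-bisimulation. The $Z$-invariant functions include the constants, the elementary concepts and the concepts $\atleast R$ allowed by $\Phi$. They are closed under the modalities and under pointwise $\fto$, infima and suprema. In particular, all concepts of $\LZ$ are $Z$-invariant.
\end{lemma}

\begin{proof}
Constants are trivially invariant, (B1) covers the elementary concepts, and Lemma~\ref{lem:trunc} covers the pointwise operations.

Let $\Diamond$ be a modality, let $f$ be $Z$-invariant and let $z = Z(x,x') > 0$. Suppose that $f \geq p$ on some $Y \in S_p(x)$, and put $q = z \land p$. As $Y \in S_q(x)$, (B2) gives $Y' \in S_q(x')$ with $Y' \subseteq Z_q(Y)$. By~\eqref{eq:transfer}, $f \geq q$ on $Y'$, so $(\Diamond f)(x') \geq z \land p$. Taking the supremum over $p$ gives $(\Diamond f)(x') \geq z \land (\Diamond f)(x)$. By symmetry, $(\Diamond f)(x) =_z (\Diamond f)(x')$. For $\atleast R$, take $f = 1$. The inclusion $Y' \subseteq Z_q(Y)$ is then not needed, and (B3) supplies~$Y'$.
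\end{proof}

The remaining constructors can be expressed by the operations of Lemma~\ref{lem:inv}. This gives the following theorem, which is proved for witnessed interpretations in~\cite[Lemma~3.7]{Source}. The identities needed are listed in the Appendix.

\begin{theorem}\label{thm:inv}
If $Z$ is a fuzzy $\Phi$-bisimulation between arbitrary fuzzy interpretations, then all concepts of $\LP$ are $Z$-invariant.
\end{theorem}

\subsection{The Hennessy-Milner Property}

Throughout this subsection, $\mK$ is an admissible set of concepts and
\[ Z^\mK(x,x') = \inf\{C(x) \fequiv C(x') \mid C \in \mK\}. \]
Thus, $Z^\mK$ is the greatest $Z$ for which all concepts of $\mK$ are $Z$-invariant. We say that a set $Y$ {\em $p$-realizes} a set $\Gamma$ of concepts if $C(y) \geq p$ for all $C \in \Gamma$ and $y \in Y$.

\begin{definition}\label{def:sat}
A fuzzy interpretation is {\em modally saturated} w.r.t.\ $\mK$ if the following holds for every modality $\tuple{R,n}$, element $x$, $p \in (0,1]$ and $\Gamma \subseteq \mK$: if each finite subset of $\Gamma$ is $p$-realized by a member of $S^{R,n}_p(x)$, then so is $\Gamma$.
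\end{definition}

The condition is trivial for finite $\Gamma$. For infinite $\Gamma$ and $\mK = \LZ$, the three kinds of modality give the three clauses of \cite[Definition~3.12]{Source}.

The next lemma separates an element from a finite set by a single concept.

\begin{lemma}\label{lem:sep}
Let $Y$ be a finite non-empty subset of one domain, $y'$ an element of the other, and $p \in (0,1]$. If $y' \notin Z^\mK_p(Y)$, then there is $D \in \mK$ such that $D = 1$ on $Y$ and $D(y') < p$.
\end{lemma}

\begin{proof}
For each $y \in Y$, we have $Z^\mK(y,y') < p$, so there is $C_y \in \mK$ with $(C_y(y) \fequiv C_y(y')) < p$. Let $q < p$ be the largest of these finitely many values. Put $c_y = C_y(y')$ and
\[ E = \bigsqcap_{y \in Y} \big((C_y \to c_y) \sqcap (c_y \to C_y)\big). \]
Then $E(y') = 1$ and $E \leq q$ on $Y$. Hence $D = (E \to q)$ equals 1 on $Y$ and equals $q$ at $y'$.
\end{proof}

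\begin{example}
Let a concept name $A$ have the values $0.2$ and $0.9$ on $Y = \{y_1,y_2\}$ and the value $0.5$ at $y'$. At $y_1$, $y_2$ and $y'$, the concept $E = (A \to 0.5) \sqcap (0.5 \to A)$ has the values $0.2$, $0.5$ and $1$, so $E \to 0.5$ has the values $1$, $1$ and $0.5$. The G\"odel negation $E \to 0$ would not do, as it vanishes at all three elements.
\end{example}

\begin{lemma}\label{lem:bis}
If $\mI$ and $\mIp$ are witnessed and modally saturated w.r.t.\ $\mK$, then $Z^\mK$ is a fuzzy $\Phi$-bisimulation.
\end{lemma}

\begin{proof}
Let $0 < p \leq Z^\mK(x,x')$. All concepts of $\mK$ are $Z^\mK$-invariant, which gives (B1). Under the premises of (B3), $\atleast R$ is at least $p$ at $x$, and hence at $x'$ by~\eqref{eq:transfer}. As the supremum at $x'$ is attained, $S^{R,n}_p(x') \neq \emptyset$.

For (B2), fix a modality $\Diamond$ and $Y \in S_p(x)$, and let
\[ \Gamma = \{C \in \mK \mid C = 1 \text{ on } Y\}. \]
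If $C$ is the conjunction of a finite subset $\Lambda$ of $\Gamma$ (with $C = 1$ for $\Lambda = \emptyset$), then $(\Diamond C)(x) \geq p$, and hence $(\Diamond C)(x') \geq p$ by~\eqref{eq:transfer}. As this supremum is attained, a member of $S_p(x')$ $p$-realizes $\Lambda$. By saturation, some $Y' \in S_p(x')$ $p$-realizes $\Gamma$. By Lemma~\ref{lem:sep}, $Y' \subseteq Z^\mK_p(Y)$.
\end{proof}

\begin{theorem}\label{thm:HM}
Let $\mK$ be $\LZ$ or any admissible subset of it, and let $\mI$ and $\mIp$ be witnessed and modally saturated w.r.t.\ $\mK$. Then $Z^\mK$ is the greatest fuzzy $\Phi$-bisimulation between $\mI$ and $\mIp$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bis}, $Z^\mK$ is a fuzzy $\Phi$-bisimulation. If $Z$ is another one, then all concepts of $\mK$ are $Z$-invariant by Lemma~\ref{lem:inv}, that is, $Z \leq Z^\mK$.
\end{proof}

The case $\mK = \LZ$ is \cite[Theorem~3.15]{Source}. Taking the smallest admissible set shows that unrestricted implication is never needed. Together with Theorem~\ref{thm:inv}, we also obtain the following.

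\begin{corollary}
Under the assumptions of Theorem~\ref{thm:HM}, $Z^\mK(x,x') = \inf\{C(x) \fequiv C(x') \mid C \in \LP\}$ for all opposite $x,x'$.
\end{corollary}

\section{Crisp Bisimulations for Fuzzy DLs with Involutive Negation}
\label{sec:crisp}

In this section, we apply the same lemmas to a language that can test whether a value equals~1. The logic $\LN$ adds to $\LP$ the constructor $\ineg C$, with $(\ineg C)(x) = 1 - C(x)$. The Baaz projection $\triangle C = \lnot\ineg C$ equals 1 where $C = 1$, and 0 elsewhere. The language $\LD$ is the smallest admissible set closed under~$\triangle$.

\subsection{Crisp Bisimulations and Invariance Results}

A {\em crisp $\Phi$-bisimulation} is a fuzzy $\Phi$-bisimulation with values in $\{0,1\}$.

\begin{lemma}\label{lem:cinv}
If $Z$ is a crisp $\Phi$-bisimulation, then all concepts of $\LD$ are $Z$-invariant.
\end{lemma}

\begin{proof}
Here $f$ is $Z$-invariant iff $f(x) = f(x')$ whenever $Z(x,x') = 1$. Every pointwise operation preserves this property, so $\triangle$ and $\ineg$ can be added to the operations of Lemma~\ref{lem:inv}.
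\end{proof}

For the same reason, Theorem~\ref{thm:inv} extends to $\LN$ when $Z$ is crisp.

\subsection{The Hennessy-Milner Property}

For $\LD$, \cite[Definition~4.10]{Source} uses a variant of Definition~\ref{def:sat}, which we call {\em weak saturation}. Its conclusion asks only for a member of $S^{R,n}_p(x)$ on which all concepts of $\Gamma$ are positive, and for $R = U$ it is imposed only for $p = 1$. The following is \cite[Theorem~4.11]{Source}.

\begin{theorem}\label{thm:crisp}
Let $\mI$ and $\mIp$ be witnessed and weakly saturated w.r.t.\ $\LD$. Put $Z(x,x') = 1$ if $C(x) = C(x')$ for all $C \in \LD$, and $Z(x,x') = 0$ otherwise. Then $Z$ is the greatest crisp $\Phi$-bisimulation between $\mI$ and $\mIp$.
\end{theorem}

\begin{proof}
Let $\mK = \LD$. The concept $\triangle(p \to C)$ equals 1 where $C \geq p$, and 0 elsewhere. This has two consequences. First, if $C(x) \neq C(x')$, then for $p = C(x) \lor C(x')$ this concept is 1 at one of $x,x'$ and 0 at the other. Hence $Z^\mK = Z$. Second, weak saturation for $\{\triangle(p \to C) \mid C \in \Gamma\}$ gives the condition of Definition~\ref{def:sat} for $\Gamma$ and $p$. (For $R = U$, apply it with the threshold~1, noting that $S^{U,1}_p(x) = S^{U,1}_1(x)$.) By Lemma~\ref{lem:bis}, $Z$ is therefore a crisp $\Phi$-bisimulation. By Lemma~\ref{lem:cinv}, it is the greatest one.
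\end{proof}

\section{Conclusions}
\label{sec:conc}

We have proved both Hennessy-Milner theorems of~\cite{Source}, for all sets of features, by one argument. Beyond the classical proof for saturated Kripke models, the G\"odel semantics calls for two observations. Agreement after truncation is a congruence, and a concept of the form $E \to q$ separates an element from a finite set. These observations also remove the witnessing assumption from the invariance of concepts, and unrestricted implication from the characterizing language.

\appendix

\section{Proofs}

We restate and prove the invariance theorem for the full language.

\medskip
\noindent
\textbf{Theorem~\ref{thm:inv}.}
{\em If $Z$ is a fuzzy $\Phi$-bisimulation between arbitrary fuzzy interpretations, then all concepts of $\LP$ are $Z$-invariant.}

\begin{proof}
For $f : \Delta \to [0,1]$, define $\exists R.f$ and $\forall R.f$ within each interpretation by the clauses used for concepts. Since $\land$ distributes over suprema,
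\begin{align*}
\exists (R \circ S).f &= \exists R.\exists S.f, &
\exists (R \sqcup S).f &= (\exists R.f) \lor (\exists S.f),\\
\exists (C?).f &= C \land f, &
\exists R^*.f &= \sup\{f,\ \exists R.f,\ \exists R.\exists R.f,\ \ldots\}.
\end{align*}
We also have the following standard consequence of residuation:
\[ \forall R.f = \inf_{q \in [0,1]} \big((\exists R.(f \fto q)) \fto q\big). \]
To check it, note that the term for $q$ has the value $\inf_y (R(x,y) \fto ((f(y) \fto q) \fto q))$ at $x$. Moreover, $((f(y) \fto q) \fto q) \geq f(y)$, with equality for $q = f(y)$. Exchanging the two infima gives the identity.

We now show, by simultaneous induction on concepts $C$ and roles $R$, that $C$ is $Z$-invariant and that $f \mapsto \exists R.f$ preserves $Z$-invariance. Lemma~\ref{lem:inv} covers the basic roles, $U$, $\sqcup$ and the constructors of $\LZ$. The concepts $\lnot C$, $\fewer R.C$ and $\fewer R$ are evaluated as implications into~0. The displayed identities reduce the complex roles and $\forall R.C$ to the induction hypothesis and the pointwise operations of that lemma.
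\end{proof}

\end{document}
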